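\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sw}{\preccurlyeq}
\newcommand{\nsw}{\not\preccurlyeq}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\trail}{\mathrm{trail}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}

\title{Existential Definability over the Subword Ordering\\ with Two Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
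We ask which relations on words are definable by existential first-order formulas over the (scattered) subword ordering with constants. Baumann, Ganardi, Thinniyam, and Zetzsche showed that over three or more letters, these are exactly the recursively enumerable relations. They left the case of two letters open.

We prove that the characterization holds over two letters as well. Moreover, the formulas with polynomially long witnesses define exactly the relations in $\NP$, and every recursively enumerable binary language can be defined using one fixed constant and three variables.
\end{abstract}

\section{Introduction}

This paper is about the expressive power of existential formulas over the subword ordering. A word $u$ is a \emph{subword} of $v$, written $u\sw v$, if deleting some letters of $v$ yields $u$. An \emph{existential formula} over an alphabet $A$ is built with $\wedge$, $\vee$, and $\exists$ from literals $t\sw t'$ and $t\nsw t'$. Here, $t$ and $t'$ are variables, which range over $A^*$, or constants from $A^*$. For example, over $A=\{a,b\}$, the formula $ab\sw x\wedge ba\nsw x$ defines the language $a^+b^+$.

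\paragraph{Decidability.}
The first-order logic of subwords has been studied both with constants and in its \emph{pure} form without them. Kuske~\cite{Kuske06} showed that the $\Sigma_1$-theory of the pure logic is decidable and that its $\Sigma_3$-theory is not. Karandikar and Schnoebelen~\cite{KS15} lowered undecidability to $\Sigma_2$. With constants, they obtained it for $\Sigma_2$-sentences with three variables, whereas the two-variable theory is decidable~\cite{KS15,KS19,KZ19}. Finally, Halfon, Schnoebelen, and Zetzsche~\cite{HSZ17} proved that with constants, even the existential theory is undecidable, already over two letters.

\paragraph{Definability.}
Undecidability of a theory does not tell us which relations its formulas define. For full first-order logic, Kudinov, Selivanov, and Yartseva~\cite{KSY10} answered this question: The pure logic defines exactly the arithmetical relations that are invariant under automorphisms. For existential formulas, the proof in~\cite{HSZ17} defines addition and multiplication on $a^*$. By Matiyasevich's theorem~\cite{Mat93}, this yields every recursively enumerable subset of $a^*$, but it gives no access to the order of the letters in an arbitrary word. Baumann, Ganardi, Thinniyam, and Zetzsche~\cite{BGTZ23} then showed that for $|A|\ge 3$, existential formulas define \emph{all} recursively enumerable relations on $A^*$. From this, they derived descriptions of all fragments $\Sigma_i$ with constants, and of the pure fragments $\Sigma_i$ for $i\ge 2$.

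\paragraph{Two letters.}
The authors of~\cite{BGTZ23} leave open whether their theorem holds for $|A|=2$. Their proof uses a third letter as a marker that keeps subword embeddings aligned. The usual remedy of encoding a large alphabet in a small one does not apply. A definition has to work on the given word, not on an encoding of it, and defining the encoding is an instance of the problem to be solved. Two letters are the only remaining case, since over one letter, the structure is $(\N,\le)$ and all definable sets are finite or cofinite.

\paragraph{Contribution.}
We settle the problem: Over two letters, a relation is existentially definable if and only if it is recursively enumerable. The descriptions of the higher fragments carry over to two letters as a consequence.

We obtain this from a quantitative statement, namely that existential formulas with polynomially long witnesses define exactly the relations in $\NP$. We also show that one fixed constant and three variables suffice to define every recursively enumerable language. Neither of these two numbers can be lowered.

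\paragraph{Key ingredients.}
An existential formula can say that a word lies below certain other words. It cannot directly say that it is the \emph{greatest} such word. We get around this with the \emph{weighting technique} that Ganardi, Sa\u{g}lam, and Zetzsche~\cite{GSZ24} introduced to decide whether a language is directed. They give ideals an additive weight that is strictly monotone under inclusion, so that a greatest ideal, if one exists, is recognized by its weight. We turn this principle into a means of definition. If the weight is definable, and we know which weight the greatest (or least) element must have, then a few subword tests and one equation single it out.

We view a word as the vector that lists the numbers of $a$'s between consecutive $b$'s, and we use two weights: the sum of the entries and the number of non-zero entries. The first is a letter count, and letter counts already serve to pin down words in~\cite{HSZ17,BGTZ23}. The second lets us pass from an arbitrary vector to its support. The proof then has two steps, neither of which needs a marker.

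First, we define the Boolean operations on bit vectors. The difficulty is that $\sw$ compares entries monotonically, whereas negation is not monotone. We split a vector into three sparse parts and use a weight equation to certify that nothing was lost. Sparse vectors can be interleaved, and a common~$1$ becomes visible when the roles of $a$ and $b$ are exchanged. Second, we observe that a word is determined by two supports, one for each letter, and we turn both into bit vectors of the same format.

\section{Main results}\label{sec:results}

From now on, $A=\{a,b\}$. Our main result answers the question of~\cite{BGTZ23}.

\begin{theorem}\label{thm:re}
A relation $R\subseteq (A^*)^k$ is definable by an existential formula if and only if it is recursively enumerable.
\end{theorem}

Together with~\cite{BGTZ23}, the equivalence thus holds for every finite alphabet with at least two letters. Our proof does not use Matiyasevich's theorem, and it controls the lengths of the quantified words. An existential formula has \emph{short witnesses} if there is a polynomial $p$ such that whenever the formula holds for a tuple of total length $n$, the quantified variables of its prenex form can be instantiated with words of length at most $p(n)$.

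\begin{theorem}\label{thm:np}
A relation $R\subseteq (A^*)^k$ is definable by an existential formula with short witnesses if and only if it belongs to $\NP$.
\end{theorem}

The corresponding question for Diophantine equations was raised by Adleman and Manders~\cite{AM76}. Next, we restrict the formulas. As usual, a variable may be quantified several times, and we count only the number of distinct variables.

\begin{theorem}\label{thm:small}
Let $c=a(ab)^5$. In Theorems~\ref{thm:re} and~\ref{thm:np}, the formula can be chosen so that $c$ is its only constant and it has at most $\max(3,k+1)$ variables.
\end{theorem}

For languages, this is optimal. Without constants, every definable language is invariant under exchanging $a$ and $b$. With two variables, only piecewise testable languages are definable~\cite{KS19}. Theorem~\ref{thm:small} also shows that the truth of existential sentences with three variables is undecidable: If $\varphi(x)$ defines an undecidable language, consider the sentences $\exists x\,(x\sw w\wedge w\sw x\wedge\varphi(x))$ for $w\in A^*$. This strengthens the undecidability results of both~\cite{KS15} (with constants) and~\cite{HSZ17}.

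Finally, we obtain the two-letter versions of the corollaries in~\cite{BGTZ23}. A \emph{$\Sigma_i$-formula} is a prenex formula with $i$ alternating blocks of quantifiers, starting with $\exists$. By $\Sigma^0_i$, we denote the $i$-th level of the arithmetical hierarchy.

\begin{corollary}\label{cor:levels}
Let $i\ge1$. A relation on $A^*$ is definable by a $\Sigma_i$-formula if and only if it belongs to $\Sigma^0_i$.
\end{corollary}

\begin{corollary}\label{cor:pure}
Let $i\ge2$. A relation on $A^*$ is definable by a $\Sigma_i$-formula without constants if and only if it belongs to $\Sigma^0_i$ and is invariant under reversal and under exchanging $a$ and $b$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and gaps.}
We write $|w|_a$ for the number of $a$'s in $w$. A word $w$ with $|w|_b=n$ has a unique factorization
\[ w=a^{g_0}\,b\,a^{g_1}\,b\cdots b\,a^{g_n}. \]
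The numbers $g_0,\dots,g_n$ are its \emph{$a$-gaps}, and we set $\lead_a(w)=g_0$ and $\trail_a(w)=g_n$. The \emph{$b$-gaps}, $\lead_b$, and $\trail_b$ are defined symmetrically. By $w^R$ we denote the reversal of $w$, and by $w^\circ$ the word obtained by exchanging $a$ and $b$. Both maps are automorphisms of $(A^*,\sw)$. The words ``by symmetry'' always refer to these two maps.

\begin{lemma}\label{lem:gaps}
Let $w$ have the $a$-gaps $g_0,\dots,g_n$.
\begin{enumerate}
\item If $u$ has the $a$-gaps $f_0,\dots,f_n$, then $u\sw w$ iff $f_j\le g_j$ for all $j$.
\item For $i\le n$, we have $a^mb^i\sw w$ iff $m\le g_0+\dots+g_{n-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(1), an embedding must send the $j$-th $b$ of $u$ to the $j$-th $b$ of $w$. In~(2), we may match $b^i$ with the last $i$ occurrences of $b$ in $w$.
\end{proof}

The next fact is needed only in Section~\ref{sec:small}.

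\begin{lemma}[{\cite[Section~4]{KS15}}]\label{lem:deck}
Two words of the same length $\ell\ge3$ that have the same subwords of length less than $\ell$ are equal.
\end{lemma}

\paragraph{Expressible relations.}
We call a relation \emph{expressible} if it is defined by an existential formula with short witnesses in which all constants have length at most~$5$. A unary or binary relation is \emph{3-expressible} if, in addition, the formula has at most three variables. These terms apply to a (partial) function via its graph. A number $n$ is represented by the word $a^n$.

Expressible relations are closed under union and intersection. They are closed under projection, provided that the removed argument can be chosen of polynomial length in the remaining ones. This proviso will be evident in all our constructions. Under the same proviso, 3-expressible relations are closed under union, intersection, converse, and composition. Indeed, in $\exists z\,(\varphi(x,z)\wedge\psi(z,y))$, the third variable of $\varphi$ can be $y$, and that of $\psi$ can be $x$. Both classes are closed under $w\mapsto w^R$ and $w\mapsto w^\circ$, because we can apply these maps to the constants.

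\paragraph{Counting.}
The following tools go back to~\cite{HSZ17}. Since we need bounds on variables and witnesses, we give a full proof in Appendix~\ref{app:tools}. Recall that a non-empty word is \emph{primitive} if it is not a power of a shorter word.

\begin{lemma}\label{lem:tools}
The following are 3-expressible:
\begin{enumerate}
\item the functions $n\mapsto n+1$ and $n\mapsto b^n$, and for each $e\in A$, the functions $|\cdot|_e$, $\lead_e$, and $\trail_e$,
\item the function $w\mapsto uwv$, for any fixed $u,v\in A^*$,
\item the language $p^*$, for any fixed primitive word $p$.
\end{enumerate}
The following are expressible:
\begin{enumerate}\setcounter{enumi}{3}
\item addition and multiplication of numbers,
\item the functions $(m,w)\mapsto e^mw$ and $(m,w)\mapsto we^m$, for each $e\in A$.
\end{enumerate}
\end{lemma}

\section{Solution on Bit Vectors}\label{sec:bits}

We first prove Theorem~\ref{thm:np} for words in a convenient format. The \emph{code} of a vector $g=(g_1,\dots,g_n)\in\N^n$ is the word
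\[ \code{g}=a^{g_1}b\,a^{g_2}b\cdots a^{g_n}b. \]
Codes are in bijection with vectors, and they form the expressible language $\{\varepsilon\}\cup A^*b$. We call a relation on vectors expressible if the corresponding relation on codes is. A \emph{bit vector} is a vector with entries in $\{0,1\}$. We denote the concatenation of vectors by juxtaposition.

\begin{lemma}\label{lem:bits}
Every relation on bit vectors that belongs to $\NP$ is expressible.
\end{lemma}

The proof proceeds in three stages. We set up two weights, use them to express the Boolean operations, and then check a computation of a Turing machine with these operations.

Some things are expressible right away. The dimension is $\dim g=|\code{g}|_b$. We write $g\le h$ if $g$ and $h$ have the same dimension and $g_i\le h_i$ for all $i$. By Lemma~\ref{lem:gaps}, this holds iff $\dim g=\dim h$ and $\code{g}\sw\code{h}$. The constant vectors $\zero_n$, $\one_n$, $\two_n$ of dimension $n$ have the codes $b^n$, $(ab)^n$, $(aab)^n$, so they are expressible functions of $n$. In particular, being a bit vector is expressible. By Lemma~\ref{lem:tools}(5), so are the functions $(m,g)\mapsto \zero_mg$ and $(m,g)\mapsto g\zero_m$.

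\subsection{Weighting functions for vectors}

The \emph{support} of $g\in\N^n$ is the bit vector $\supp(g)$ with entries $\min(g_i,1)$. Our two weights are
\[ \mu(g)=\sum_{i=1}^n g_i \qquad\text{and}\qquad \sigma(g)=\sum_{i=1}^n\min(g_i,1). \]
The following proposition plays the role that strict monotonicity of ideal weights plays in~\cite{GSZ24}.

\begin{proposition}\label{prop:weights}
The functions $\mu$ and $\sigma$ are expressible. If $g\le h$, then $\mu(g)\le\mu(h)$ and $\sigma(g)\le\sigma(h)$. In this situation, $\mu(g)=\mu(h)$ implies $g=h$, and $\sigma(g)=\sigma(h)$ implies $\supp(g)=\supp(h)$.
\end{proposition}
\begin{proof}
We have $\mu(g)=|\code{g}|_a$. Next, $(ab)^m\sw\code{g}$ holds iff $m\le\sigma(g)$. Indeed, every non-zero entry contributes a factor $ab$ to $\code{g}$. Conversely, an embedding of $(ab)^m$ sends its $a$'s to $m$ distinct gaps. Hence, $\sigma(g)=m$ iff $(ab)^m\sw\code{g}$ and $(ab)^{m+1}\nsw\code{g}$, which is expressible by Lemma~\ref{lem:tools}.

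If $g\le h$, then each summand of $\mu(g)$ or $\sigma(g)$ is at most the corresponding summand for $h$. If the sums agree, then all summands agree.
\end{proof}

As a first application, we express two operations that will be needed in Section~\ref{sec:words}.

\begin{lemma}\label{lem:support}
The function $g\mapsto\supp(g)$ on vectors and the function $s\mapsto s+\one_{\dim s}$ on bit vectors are expressible.
\end{lemma}
\begin{proof}
Let $n$ denote the dimension. The conditions $s\le g$ and $s\le\one_n$ together say $s\le\supp(g)$. By Proposition~\ref{prop:weights}, adding the equation $\mu(s)=\sigma(g)$ yields $s=\supp(g)$.

For a bit vector $s$, consider the conditions
\[ s\le v\le\two_n,\qquad \sigma(v)=\sigma(s),\qquad \mu(v)=2\mu(s). \]
The first two give $\supp(v)=s$ and thus $v\le 2s$. The third then gives $v=2s$, and $2s$ does satisfy all three. The entrywise maximum of $2s$ and $\one_n$ is $s+\one_n$. Therefore, $h=s+\one_n$ is the only vector with $v\le h$, $\one_n\le h$, and $\mu(h)=\mu(s)+n$.
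\end{proof}

\subsection{Boolean operations}

The operations $\neg$, $\wedge$, $\vee$ act entrywise on bit vectors of equal dimension. Two such vectors $s,t$ are \emph{disjoint} if $s\wedge t$ is zero. Disjointness is the key to all Boolean operations. To express it, we need room between the entries, which we create by splitting.

\paragraph{Splitting a vector.}
For a bit vector $s$ and $r\in\{1,2,3\}$, let $s^{(r)}$ be obtained from $s$ by setting to $0$ all entries at positions $i\not\equiv r \pmod 3$.

\begin{lemma}\label{lem:split}
The functions $s\mapsto s^{(r)}$ are expressible.
\end{lemma}
\begin{proof}
The vectors $100$, $010$, $001$ have the primitive codes $abbb$, $babb$, $bbab$. Thus, for each $r$, the codes of the vectors $\one_n^{(r)}$, $n\in\N$, form a union of three languages $p^*v$ with $p$ primitive. By Lemma~\ref{lem:tools}, the function $n\mapsto\one_n^{(r)}$ is expressible.

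Now let $n=\dim s$ and consider the conditions
\[ x_r\le s \ \text{ and }\ x_r\le\one_n^{(r)} \quad (r=1,2,3),\qquad \mu(x_1)+\mu(x_2)+\mu(x_3)=\mu(s). \]
The inequalities say $x_r\le s^{(r)}$. Since the weights of $s^{(1)},s^{(2)},s^{(3)}$ add up to $\mu(s)$, the equation then says $\mu(x_r)=\mu(s^{(r)})$ for each $r$. By Proposition~\ref{prop:weights}, the unique solution is $x_r=s^{(r)}$.
\end{proof}

\paragraph{Detecting a common entry.}
Call a bit vector \emph{sparse} if no two adjacent entries are both~$1$. Sparseness is a lower bound on $b$-gaps, and hence a subword test can verify it.

\begin{lemma}\label{lem:disjoint}
Sparseness and disjointness of bit vectors are expressible.
\end{lemma}
\begin{proof}
Let $z$ be a bit vector whose $1$'s are at the positions $i_1<\dots<i_m$. The word $\code{z}b$ has $m$ letters $a$. For $1\le j<m$, the $b$-gap after its $j$-th $a$ is $i_{j+1}-i_j$, and the $b$-gap after its last $a$ is at least $2$. The word $(abb)^m$ also has $m$ letters $a$, and its $b$-gaps are $0,2,\dots,2$. By Lemma~\ref{lem:gaps}(1) and symmetry, $z$ is sparse iff $(abb)^{\mu(z)}\sw\code{z}b$.

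We claim that bit vectors $s,t$ of equal dimension are disjoint iff for each $r\in\{1,2,3\}$, there is a sparse bit vector $z$ with
\begin{equation}\label{eq:interleave}
s^{(r)}\zero_1\le z \qquad\text{and}\qquad \zero_1t^{(r)}\le z .
\end{equation}
If $s_i=t_i=1$, then for $r\equiv i \pmod 3$, condition~\eqref{eq:interleave} forces $z_i=z_{i+1}=1$. Conversely, let $s$ and $t$ be disjoint, and take $z=(s^{(r)}\zero_1)\vee(\zero_1t^{(r)})$. All its $1$'s are at positions congruent to $r$ or $r+1$ modulo~$3$. Adjacent $1$'s could therefore only occur at positions $i,i+1$ with $i\equiv r\pmod 3$. This would mean $s_i=t_i=1$, so $z$ is sparse. The claim and Lemma~\ref{lem:split} show that disjointness is expressible.
\end{proof}

\begin{lemma}\label{lem:boolean}
On bit vectors, $\neg$, $\wedge$, $\vee$, and concatenation are expressible.
\end{lemma}
\begin{proof}
A bit vector $t$ is disjoint from $s$ iff $t\le\neg s$. Hence, $t=\neg s$ iff $s$ and $t$ are disjoint and $\mu(s)+\mu(t)=\dim s$.

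For conjunction, consider the conditions
\[ x\le s,\quad x\le t,\qquad y\le s,\quad y\le\neg t,\qquad \mu(x)+\mu(y)=\mu(s). \]
The inequalities say $x\le s\wedge t$ and $y\le s\wedge\neg t$. The weights of these two upper bounds add up to $\mu(s)$. As in Lemma~\ref{lem:split}, the unique solution is $x=s\wedge t$ and $y=s\wedge\neg t$.

Disjunction follows by De Morgan's law. Finally, $st=(s\zero_{\dim t})\vee(\zero_{\dim s}t)$.
\end{proof}

\subsection{Checking computations}

It remains to verify the computation table of a machine using bitwise operations and shifts. This step is standard, and it is close in spirit to the proof of Jones and Matiyasevich~\cite{JM84}.

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
A relation in $\NP$ is obtained from a relation in $\PT$ by projecting away a bit vector of polynomial dimension. So suppose that our relation is decided by a deterministic Turing machine $M$ with a single two-way infinite tape and blank symbol $\square$. The machine gets the input $s_1\#\cdots s_k\#$, of length $n$, and starts in state $q_0$ on the blank to the left of it. It halts within $T=p(n)\ge1$ steps, where $p$ is a polynomial with coefficients in $\N$. We let halting configurations repeat forever.

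Let $\Gamma$ consist of the tape symbols and the pairs of a state and a tape symbol, the latter marking the head. There is a function $f\colon\Gamma^3\to\Gamma$ that computes the next content of a cell from the current contents of its left neighbor, the cell itself, and its right neighbor.

Put $N=2T+n+3$ and $L=(T+1)N$. Number the cells so that the head starts in cell $T+2$. During the first $T$ steps, all cells $\le1$ and all cells $\ge N$ contain $\square$ and are not visited. Let $H\in\Gamma^L$ be the concatenation of the first $T+1$ configurations, each restricted to the cells $1,\dots,N$. The first $N+1$ symbols of $H$ form the word
\[ H_0=\square^{T+1}\,(q_0,\square)\,s_1\#\cdots s_k\#\,\square^{T+2}. \]
The remaining symbols satisfy
\begin{equation}\label{eq:rule}
H[i+N+1]=f(H[i],H[i+1],H[i+2])\qquad(1\le i\le L-N-1).
\end{equation}
This includes the windows that cross a border between two configurations, because the symbols on both sides of a border are $\square$, as are the true neighbors on the tape.

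For a bit vector $X$ of dimension $L$, let $X^{[d]}$ be its factor of dimension $L-N-1$ that begins at position $d+1$. Our formula asserts that there are bit vectors $X_\gamma$ of dimension $L$, one for each $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item for each $\gamma$, the first $N+1$ entries of $X_\gamma$ indicate the positions of $\gamma$ in $H_0$,
\item for each $\gamma$, we have $X_\gamma^{[N+1]}=\bigvee_{f(\alpha,\beta,\delta)=\gamma} \bigl(X_\alpha^{[0]}\wedge X_\beta^{[1]}\wedge X_\delta^{[2]}\bigr)$,
\item $\mu(X_\gamma)\ge1$ for some $\gamma$ that carries the accepting state.
\end{enumerate}
By~\eqref{eq:rule} and induction on the position, (1) and~(2) hold iff each $X_\gamma$ indicates the positions of $\gamma$ in $H$. Then~(3) holds iff $M$ accepts.

All of this is expressible. The numbers $n,T,N,L$ arise from the dimensions of the $s_j$ by addition and multiplication. The indicator vectors of $H_0$ are concatenations of a fixed number of vectors of the forms $s_j$, $\neg s_j$, $\zero_m$, and $\one_m$. A factor $Y$ of $X$ with given position and dimension is described by $X=ZYZ'$ and constraints on $\dim Z$ and $\dim Y$. Thus, Lemmas~\ref{lem:tools} and~\ref{lem:boolean} apply. The witnesses are short since $L$ is polynomial in $n$.
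\end{proof}

\section{Solution on Arbitrary Words}\label{sec:words}

Codes of bit vectors never contain the factor $aa$, so Lemma~\ref{lem:bits} does not yet speak about all words. The missing link is an expressible encoding.

\begin{lemma}\label{lem:enc}
There is an expressible injective function $\enc$ from $A^*$ to pairs of bit vectors such that $\enc(w)$ has size linear in $|w|$. Given a pair of bit vectors, one can decide in polynomial time whether it is of the form $\enc(w)$, and if so, compute $w$.
\end{lemma}

\subsection{Encoding a word by two supports}

Let $w$ have the $a$-gaps $g=(g_0,\dots,g_n)$ and the $b$-gaps $h=(h_0,\dots,h_m)$, so that $wb=\code{g}$ and $wa=\code{h}^\circ$. Put $s=\supp(g)=s_0\cdots s_n$ and $t=\supp(h)=t_0\cdots t_m$. We would like to use $(s,t)$ as the encoding. However, $t$ naturally comes in the exchanged format $\code{t}^\circ$, and we cannot yet express the map $x\mapsto x^\circ$. We therefore use the bit vector
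\[ \hat t=0\ \,0^{t_0}1\ \,0^{t_1}1\cdots 0^{t_m}1 \]
and set $\enc(w)=(s,\hat t\,)$. For example, $w=aabbba$ has $s=1001$, $t=0010$, and $\hat t=011011$.

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
By Lemmas~\ref{lem:tools} and~\ref{lem:support}, both steps in
\[ w\ \mapsto\ wb=\code{g}\ \mapsto\ \code{s} \]
are expressible. By the same lemmas and symmetry, so are all steps in
\[ w\ \mapsto\ wa=\code{h}^\circ\ \mapsto\ \code{t}^\circ\ \mapsto\ \code{t+\one_{m+1}}^\circ\ \mapsto\ \code{t+\one_{m+1}}^\circ\, b . \]
Since every entry of $t+\one_{m+1}$ is positive, the last word has no factor $aa$. It is thus the code of a bit vector in the original format, namely
\[ \code{t+\one_{m+1}}^\circ\, b=b^{t_0+1}\,a\,b^{t_1+1}\,a\cdots b^{t_m+1}\,a\,b=\code{\hat t\,}. \]
Hence, $\enc$ is expressible. The size bound is clear.

To recover $w$, first read off $t$ from $\hat t$. The dimensions of $s$ and $t$ give $|w|=n+m$. If $w\neq\varepsilon$, then $w$ starts with $a$ iff $s_0=1$. Suppose we know a non-empty proper prefix of $w$. If it ends in the $j$-th $b$ of $w$, then the next letter is $a$ iff $s_j=1$. If it ends in the $i$-th $a$ of $w$, then the next letter is $b$ iff $t_i=1$. This determines $w$ letter by letter, so $\enc$ is injective. On an arbitrary pair, we run this procedure, reject if it fails, and otherwise compare the encoding of the result with the pair.
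\end{proof}

\subsection{Defining all recursively enumerable relations}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
A formula with short witnesses can be evaluated in $\NP$ by guessing the witnesses. Conversely, let $R\subseteq(A^*)^k$ be in $\NP$. By Lemma~\ref{lem:enc}, the relation
\[ R'=\{(\enc(w_1),\dots,\enc(w_k))\mid (w_1,\dots,w_k)\in R\} \]
on $2k$ bit vectors is in $\NP$ as well. It is expressible by Lemma~\ref{lem:bits}. As $\enc$ is injective, $R$ is the preimage of $R'$ under $\enc$. Thus, $R$ is expressible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
A definable relation is recursively enumerable, since we can search for witnesses. Conversely, let $R$ be accepted by a Turing machine $M$. The relation ``$M$ accepts $(w_1,\dots,w_k)$ within $|y|$ steps'' is in $\PT$ and hence expressible. Quantifying $y$ existentially, now without a bound on its length, defines $R$.
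\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
Since $\sw$ is decidable, $\Sigma_i$-formulas define relations in $\Sigma^0_i$. Conversely, a relation in $\Sigma^0_i$ arises from a decidable relation $D$ by $i$ alternating quantifiers over $A^*$, the first being existential. By Theorem~\ref{thm:re}, applied to $D$ and to its complement, $D$ has both an existential and a universal definition. We choose the one that matches the last quantifier.
\end{proof}

\section{Saving variables and constants}\label{sec:small}

The formulas constructed for Theorems~\ref{thm:re} and~\ref{thm:np} have many variables, and constants of length at most~$5$. To prove Theorem~\ref{thm:small}, we first reduce the variables and then the constants.

\subsection{Three variables}

Tarski and Givant~\cite{TG87} showed that three variables suffice in the presence of pairing. We therefore need a pairing of words whose two projections are themselves definable with three variables. Again, we pin down words by combining subword tests with their number of $a$'s.

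\begin{lemma}\label{lem:pairing}
There are 3-expressible partial functions $P,Q$ on $A^*$ such that for all $u,v\in A^*$, some $z$ with $|z|\le2(|u|+|v|)+11$ satisfies $P(z)=u$ and $Q(z)=v$.
\end{lemma}
\begin{proof}
We begin with two auxiliary functions. The first one \emph{cuts} a word. Let $C(z)=x$ hold iff
\[ x\sw z,\qquad |x|_b=|z|_b,\qquad \trail_b(x)=\lead_a(z),\qquad a^{|x|_a+1}b^{\trail_b(x)}\nsw z . \]
The word in the last condition is the unique $y\in a^*b^*$ with $|y|_a=|x|_a+1$ and $|y|_b=\trail_b(x)$. Hence, each condition is obtained from the relations in Lemma~\ref{lem:tools}(1) and from literals by composition, converse, and intersection. So $C$ is 3-expressible.

To see that $C$ is a partial function, let $i=\lead_a(z)$, and let $x_0,\dots,x_n$ and $z_0,\dots,z_n$ be the $a$-gaps of $x$ and $z$. The first three conditions give $i\le n$, $x_j\le z_j$ for all $j$, and $x_j=0$ for $j>n-i$. By Lemma~\ref{lem:gaps}(2), the last condition gives $z_0+\dots+z_{n-i}\le|x|_a$. Thus, $x_j=z_j$ for all $j\le n-i$, and $x$ is determined by $z$.

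The second function \emph{strips} the leading $a$'s from a word $y$. By the same argument, its result is the unique $x$ with
\[ x\sw y,\qquad |x|_b=|y|_b,\qquad \lead_a(x)=0,\qquad b\,a^{|x|_a+1}\nsw y . \]
This function is 3-expressible, and by symmetry, so is stripping the trailing $b$'s.

Now let $P$ be the following composition: Apply $C$, strip the leading $a$'s, strip the trailing $b$'s, and remove the prefix $ba$ and the suffix $a$. The last step is the converse of $w\mapsto bawa$, so $P$ is a 3-expressible partial function. By symmetry, so is $Q(z)=P(z^R)^R$. Given $u$ and $v$, put $i=|v|_b+2$, $j=|u|_b+2$, and
\[ z=a^{i}\;b\;aua\;b\;ava\;b\;a^{j}. \]
Exactly $i$ letters $b$ follow the block $aua$. Hence, $C(z)=a^i\,b\,aua\,b^i$ and $P(z)=u$. Since $z^R$ is the word assigned to the pair $(v^R,u^R)$, we also have $Q(z)=v$. Finally, $|z|=|u|+|v|+7+i+j$.
\end{proof}

\begin{lemma}\label{lem:three}
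Every existential formula $\varphi(x_1,\dots,x_k)$ with constants of length at most $5$ is equivalent to such a formula with at most $\max(3,k+1)$ variables. If $\varphi$ has short witnesses, then so does the new formula.
\end{lemma}
\begin{proof}
Write $\varphi$ as $\exists x_{k+1}\cdots\exists x_m\,\psi$, where $\psi$ is a positive Boolean combination of literals. The partial functions $\pi_j=P\circ Q^{j-1}$ are 3-expressible. By nesting pairs, for every tuple $(w_1,\dots,w_m)$ we find a word $z$ with $\pi_j(z)=w_j$ for all $j$. For fixed $m$, the length of $z$ is linear in that of the tuple. Obtain $\psi'(z)$ from $\psi$ by replacing each literal $\lambda(x_j,x_l)$ with
\[ \exists x\,\exists y\,\bigl(\pi_j(z)=x\ \wedge\ \pi_l(z)=y\ \wedge\ \lambda(x,y)\bigr), \]
and similarly for literals with a single variable. The new formula is
\[ \exists z\,\Bigl(\bigwedge_{j\le k}\pi_j(z)=x_j\ \wedge\ \psi'(z)\Bigr). \]
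It follows from $\varphi$ by the choice of $z$ above. Conversely, if it holds, then the values $\pi_j(z)$ satisfy $\psi$, where undefined values may be chosen arbitrarily because $\psi$ is positive in its literals. Each conjunct has at most two free variables and needs three variables in total, so $\max(3,k+1)$ variables suffice. The length bound on $z$ preserves short witnesses.
\end{proof}

\subsection{One constant}

The word $c=a(ab)^5$ has length $11$, contains six $a$'s and five $b$'s, and has every word of length at most~$5$ as a subword.

\begin{lemma}\label{lem:constants}
For each word $v$ of length at most $5$, the set $\{v\}$ is defined by an existential formula $\delta_v$ with two variables, the only constant $c$, and witnesses that are subwords of $c$.
\end{lemma}
\begin{proof}
Once $\delta_u$ is available, we may use $u$ in literals, by replacing $\lambda(x,u)$ with $\exists y\,(\delta_u(y)\wedge\lambda(x,y))$. This needs no third variable.

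A word $x$ is a subword of $c$ of length $\ell$ iff there is a strictly descending chain of $\ell$ steps from $x$, and a strictly ascending chain of $11-\ell$ steps from $x$ that ends in a subword of $c$. This can be written with two alternating variables. In particular, we obtain $\delta_\varepsilon$. Among the subwords of $c$, we now identify further words:
\begin{itemize}
\item $a^6$ is the only one of length $6$ that avoids some subword of $c$ of length $1$.
\item $a$ and $b$ have length $1$, and $a\sw a^6$, whereas $b\nsw a^6$.
\item $aa$ and $bb$ have length $2$ and avoid $b$ and $a$, respectively.
\item $ba$ is the only $x$ of length $2$ that contains both letters and satisfies $x\nsw y$ for some $y\sw c$ with $a^6\sw y$ and $b\sw y$. Indeed, $y=a^6b$ works for $ba$. Every such $y$ starts with $a$, because $c$ does, and therefore contains $ab$.
\item $ab$ is the only $x$ of length $2$ that contains both letters and satisfies $ba\nsw x$.
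\end{itemize}
For $3\le|v|\le5$, we proceed by induction on $|v|$. The formula fixes the length of $x$ and states, for each $u$ with $|u|<|v|$, whether $u\sw x$. This defines $v$ by Lemma~\ref{lem:deck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply Lemma~\ref{lem:three} to the formulas constructed in Section~\ref{sec:words}. Literals without variables can be evaluated. Then replace each literal $\lambda(x,v)$ that contains a constant $v$ with $\exists y\,(\delta_v(y)\wedge\lambda(x,y))$, where $y$ is any variable of the formula other than~$x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Let $G$ be the group generated by $w\mapsto w^R$ and $w\mapsto w^\circ$. Relations definable without constants are invariant under $G$, which gives one direction. For the other, let $R\in\Sigma^0_i$ be invariant under $G$. Using Theorem~\ref{thm:small} in the proof of Corollary~\ref{cor:levels}, we obtain a $\Sigma_i$-formula $\varphi(\bar x,c)$ for $R$ whose only constant is $c$.

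There is a $\Sigma_2$-formula $\omega(z)$ without constants which says that the subwords of $z$ form a poset isomorphic to that of the subwords of $c$. It quantifies a word $z_v$ for each $v\sw c$, states $z_c=z$ and the order relations among the $z_v$, and states that every $y\sw z$ equals some $z_v$.

We claim that $\omega$ defines the orbit of $c$ under $G$. Clearly, the orbit satisfies $\omega$. Conversely, let $f$ be an isomorphism from the subwords of $c$ to those of $z$. It preserves lengths, since length is height in the poset. Hence, it permutes $\{a,b\}$, acts accordingly on $\{aa,bb\}$, and permutes $\{ab,ba\}$. After applying an element of $G$ to $z$, we may assume that $f$ fixes all words of length at most~$2$. By Lemma~\ref{lem:deck} and induction on the length, $f$ is the identity, so $z=c$.

Therefore, $\exists z\,(\omega(z)\wedge\varphi(\bar x,z))$ defines the union of the images of $R$ under $G$, which is $R$. Since $i\ge2$, it is equivalent to a $\Sigma_i$-formula.
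\end{proof}

\section{Conclusion}

We have shown that two letters suffice for existential formulas over the subword ordering to define every recursively enumerable relation. This completes the picture of~\cite{BGTZ23} for all finite alphabets. Over two letters, we have also characterized $\NP$ by short witnesses, and determined the least numbers of constants and variables needed to define all recursively enumerable languages.

Our formulas reuse their three variables many times, and we have not tried to minimize the number of quantifiers. By applying Theorem~\ref{thm:re} to a universal relation and passing the index as a constant, one sees that this number can be bounded in terms of the arity alone. We do not know the least such bound.

The proof shows that the weighting technique of~\cite{GSZ24} is useful for definability as well as for algorithms. It would be interesting to know whether definable weights can also replace universal quantifiers in other substructure orderings, such as those on finite trees or graphs.

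\appendix
\section{Proofs of Section~\ref{sec:prelim}}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
Until we have expressed $a^n\mapsto b^n$, a number that counts occurrences of a letter $e$ is represented by a power of $e$. All witnesses below have length linear in the arguments.

\emph{Simple languages.} The following languages need no quantifiers:
\begin{align*}
x\in a^* &\iff b\nsw x, & x\in a^*b &\iff b\sw x\wedge bb\nsw x\wedge ba\nsw x,\\
x\in a^*b^* &\iff ba\nsw x, & x\in a^*ba^3 &\iff bb\nsw x\wedge ba^3\sw x\wedge ba^4\nsw x.
\end{align*}

\emph{Successor.} Let $x=a^n$ and $y=a^m$. The cases $n\le1$ are handled with constants. For $n\ge2$, we require $y\nsw x$, that is, $m>n$. We also require that there are $z=a^iba^3$ and $t=a^jb$ with
\[ y\sw z,\qquad t\nsw z,\qquad x\nsw t. \]
These three literals say $m\le i+3$ and $i<j<n$, so they imply $m\le n+1$. If $m=n+1$, they hold for $i=n-2$ and $j=n-1$. As they form a chain from $y$ via $z$ and $t$ to $x$, they describe a composition of three relations. Thus, the successor is 3-expressible.

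\emph{Letter counts.} We have $|w|_a=n$ iff $a^n\sw w$ and $a^{n+1}\nsw w$. By composition, the relations $|u|_a=|v|_a$ and $|u|_a+1=|v|_a$ are 3-expressible. The same holds for $b$ by symmetry.

\emph{First and last gaps.} Let $n=|w|_b$. By Lemma~\ref{lem:gaps}(2), $\lead_a(w)=m$ iff $a^mb^n\sw w$ and $a^{m+1}b^n\nsw w$. The first condition says that some $z\in a^*b^*$ satisfies $|z|_b=|w|_b$, $z\sw w$, and $|z|_a=m$. This is a composition of a relation between $w$ and $z$ with a relation between $z$ and $a^m$. The second condition is analogous. The functions $\lead_b$, $\trail_a$, and $\trail_b$ follow by symmetry.

\emph{Appending letters.} By Lemma~\ref{lem:gaps}(1), we have $y=a^mx$ iff
\begin{equation}\label{eq:append}
x\sw y,\qquad |y|_b=|x|_b,\qquad |y|_a=|x|_a+m,\qquad \lead_a(y)=\lead_a(x)+m.
\end{equation}
Indeed, the first three conditions say that $y$ arises from $x$ by adding $m$ letters to its $a$-gaps, and the last says that all of them go to the first gap. For $m=1$, the conditions are 3-expressible. Symmetry and composition yield~(2).

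\emph{Powers.} For a primitive word $p$, we have $x\in p^*$ iff $px=xp$ \cite[Section~1.3]{Lot83}. Thus,~(2) implies~(3). In particular, we can relate $a^n$ and $b^n$ through a word $x\in(ab)^*$ with $|x|_a=n$ and $|x|_b=n$. Numbers may hence be represented by powers of either letter, and~(1) is complete.

\emph{Arithmetic.} We have $i+j=l$ iff some $z$ with $|z|_b=1$ satisfies $\lead_a(z)=i$, $\trail_a(z)=j$, and $|z|_a=l$. With addition, \eqref{eq:append} is expressible for variable $m$, and~(5) follows by symmetry. Finally, $a^ib$ is primitive for every $i$, so $x\in(a^ib)^*$ iff $a^ibx=xa^ib$. This is expressible in $i$ and $x$ by~(2) and~(5). We have $i\cdot j=l$ iff some $x\in(a^ib)^*$ satisfies $|x|_b=j$ and $|x|_a=l$, which proves~(4).
\end{proof}

\end{document}
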